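# Long-Time Behavior towards Riemann Solutions of Arbitrary Strength for Viscoelastic Materials with Fading Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional equations of nonlinear viscoelasticity with a Boltzmann memory. The kernel is bounded, nonincreasing and has a finite first moment, so it may decay only algebraically. We prove that well-separated superpositions of rarefaction waves and smooth shock profiles are asymptotically stable, up to time-dependent shifts, under small $H^2$ perturbations of the data and of the past history. The rarefactions are arbitrary. When the memory response is convex, the shocks may have any strength below the threshold at which smooth profiles cease to exist. For a general increasing memory response, all weak shocks are covered. No zero-mass or spectral condition is imposed. The proof matches a relative entropy estimate away from the shocks with an energy estimate for the fluxes near them.

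## 1. Introduction

We consider the motion of a one-dimensional viscoelastic solid with fading memory:
$$
\begin{cases}v_t-u_x=0,\\ u_t-\sigma_x=0,\end{cases}
\qquad
\sigma(t,x)=f(v(t,x))+\int_0^\infty m(r)\big[g(v(t,x))-g(v(t-r,x))\big]dr. \tag{1.1}
$$
Here $v$ is the strain, $u$ the velocity and $\sigma$ the stress. The data are $(v,u)|_{t=0}=(v_0,u_0)$ and the past strain $v=v^\flat$ for $t<0$. We assume:

- **(H1)** $f$ and $g$ are smooth on an open interval $I$, with $f'>0$, $f''>0$ and $g'>0$.
- **(H2)** $m\in W^{1,1}(0,\infty)$ is nonnegative, nonincreasing and not identically zero, and $\int_0^\infty r\,m(r)\,dr<\infty$.

Set
$$
a(r)=\int_r^\infty m,\qquad a_0=a(0),\qquad F=f+a_0g .
$$
Then $f$ is the equilibrium stress and $F$ the instantaneous stress. The moment condition means $a\in L^1$, that is, long waves see a finite viscosity. It allows $m(r)=(1+r)^{-2-\alpha}$ for every $\alpha>0$.

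When the data join two different states $(v_\pm,u_\pm)$, the solution is expected to approach the Riemann solution of the equilibrium system
$$
v_t-u_x=0,\qquad u_t-f(v)_x=0,\qquad (v,u)(0,x)=(v_\pm,u_\pm)\quad\text{for }\pm x>0. \tag{1.2}
$$
We suppose that (1.2) is solved by a 1-wave and a 2-wave with intermediate state $(v_*,u_*)$, where $v_\pm,v_*\in I$. Write $v_1=v_-$, $v_2=v_+$ and $\lambda_j=(-1)^j\sqrt{f'}$. The $j$-wave is a rarefaction, possibly trivial, if $v_j\ge v_*$. It is a shock if $v_j<v_*$, with speed
$$
s_j=(-1)^j\Big(\frac{f(v_*)-f(v_j)}{v_*-v_j}\Big)^{1/2}.
$$
Let $S\subset\{1,2\}$ be the set of shocks. A shock has $v_j$ ahead of it and $v_*$ behind it, and $f'(v_j)<s_j^2<f'(v_*)$.

### 1.1. Viscoelastic Approximation of Riemann Solutions

We place the $j$-wave initially at $x=(-1)^jL$, where $L$ is large.

For $j\in S$, the counterpart of the shock is a traveling wave $(V_j,U_j)(x-s_jt)$ of (1.1). It satisfies $U_j=u_*-s_j(V_j-v_*)$ and
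$$
F(V_j(\xi))-\int_0^\infty m(r)\,g(V_j(\xi+s_jr))\,dr=f(v_*)+s_j^2\,(V_j(\xi)-v_*). \tag{1.3}
$$
By Lemma 2.2, there is a smooth monotone solution joining $v_*$ and $v_j$ if
$$
F'>s_j^2\quad\text{on }[v_j,v_*]. \tag{1.4}
$$
We fix such a profile and set
$$
(v^j,u^j)(t,x)=(V_j,U_j)(x-X_j(t)),\qquad X_j(t)=(-1)^jL+s_jt+y_j(t).
$$
The shift $y_j$ vanishes for $t\le0$ and is defined for $t>0$ by (3.1).

For $j\notin S$ and $t\ge0$, let $w$ solve $w_t+ww_x=0$ with
$$
w(0,x)=\frac{\lambda_j(v_j)+\lambda_j(v_*)}2+\frac{|\lambda_j(v_j)-\lambda_j(v_*)|}2\tanh\frac{x-(-1)^jL}{\sqrt L}.
$$
Define the smooth rarefaction by $\lambda_j(v^j)=w$ and $u^j=u_*-\int_{v_*}^{v^j}\lambda_j$. For $t<0$ put $v^j(t)=v^j(0)$.

Fix a smooth partition of unity $\chi_1(x)+\chi_2(x)=1$ with $0\le\chi_j\le1$ and $\chi_j=1$ for $(-1)^jx\ge1$. The composite wave is
$$
(\bar v,\bar u)=\chi_1\,(v^1,u^1)+\chi_2\,(v^2,u^2). \tag{1.5}
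$$
For $t\le0$ it does not depend on the solution. We write $p=(\phi,\psi)=(v-\bar v,u-\bar u)$. Finally, let $(\tilde v,\tilde u)$ be the superposition $(v^1,u^1)+(v^2,u^2)-(v_*,u_*)$, with each smooth rarefaction replaced by the centered rarefaction of (1.2).

### 1.2. Main Result

**Theorem 1.1.** *Assume (H1) and (H2). For each $v_*\in I$ there is $\delta_*>0$ with the following property. Suppose that every shock $j\in S$ satisfies one of the conditions*

- **(A)** *$g''\ge0$ on $[v_j,v_*]$ and $s_j^2<F'(v_j)$;*
- **(B)** *$v_*-v_j\le\delta_*$.*

*Then there exist $\varepsilon_0,L_0,C>0$ such that, if $L\ge L_0$ and*
$$
\iota:=\big\|(v_0,u_0)-(\bar v,\bar u)(0)\big\|_{H^2}+\operatorname*{ess\,sup}_{t<0}\big\|v^\flat(t)-\bar v(t)\big\|_{H^2}\le\varepsilon_0, \tag{1.6}
$$
*then (1.1) has a unique global solution, and there are shifts $y_j\in C^1([0,\infty))$ for which $p\in C([0,\infty);H^2)$ and*
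$$
\sup_{t\ge0}\|p(t)\|_{H^2}^2+\int_0^\infty\Big(\|p_x\|_{H^1}^2+\sum_{j\in S}|\dot y_j|^2\Big)dt\le C(\iota+\delta_L)^2. \tag{1.7}
$$
*Here $\delta_L$ is independent of the data and tends to $0$ as $L\to\infty$. Moreover,*
$$
\lim_{t\to\infty}\sup_{x\in\mathbb R}\big|(v,u)(t,x)-(\tilde v,\tilde u)(t,x)\big|=0,\qquad\lim_{t\to\infty}\dot y_j(t)=0. \tag{1.8}
$$

For a single shock no gluing is needed, and the estimate gives orbital stability.

**Theorem 1.2.** *Let the Riemann solution be a single shock satisfying (A) or (B), and let $(\bar v,\bar u)$ be its shifted profile. Then the conclusions of Theorem 1.1 hold for every $L$, with $\delta_L=0$.*

**Remark 1.1.** Condition (A) implies (1.4), and so does (B) when $\delta_*$ is small. The convexity in (A) holds for $g=f$, which is MacCamy's model [16], and for linear $g$.

The speed restriction in (A) is sharp, apart from the case of equality. Indeed, for a monotone profile, (1.3) gives $F(V_j)-s_j^2V_j\ge F(v_j)-s_j^2v_j$. If $s_j^2>F'(v_j)$, this fails for values slightly above $v_j$, so no continuous monotone profile exists. We do not treat profiles that contain a jump.

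**Remark 1.2.** No integrability beyond $H^2$ is required of the perturbation, and (1.7) gives $y_j(t)=o(\sqrt t)$. The constants $\varepsilon_0,L_0,C$ depend on the Riemann solution, and we do not claim uniformity as its strength tends to zero. Concave $f$ is covered by the change $(v,u,\sigma)\mapsto-(v,u,\sigma)$.

Near a constant state, global smooth solutions of (1.1) were obtained by MacCamy [16], Dafermos–Nohel [4] and Hrusa–Nohel [9]; see also [21]. Large data can develop singularities [3]. Steady shock profiles go back to Greenberg [6] and were studied further by Liu [15]. Hattori [7] proved the stability of rarefaction waves. The closest earlier result is that of Hattori and Kawashima [8], who proved the stability of a single profile with nearby end states, including some nonconvex laws not considered here. To our knowledge, stability was open for strong profiles, and also for any composite wave containing a shock, even a weak one.

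For a single exponential kernel, (1.1) is a relaxation system. Large profiles of such systems are known to be stable under a spectral hypothesis [17].

For the Navier–Stokes equations, the anti-derivative method for shocks [5, 18] does not combine with the energy method for rarefactions [19]. The stability of their superposition was proved for weak waves by Kang, Vasseur and Wang [12], using $a$-contraction with shifts [11]; see [14] for general viscous systems. Cheng and Eun [2] treated weak composite waves for the radiative Euler equations, where the dissipation is nonlocal in space. Strong Navier–Stokes shocks were treated under a zero-mass condition by Vasseur and Yao [23], and recently without it, for a single shock, by Mei and Yuan [20] and Wu and Yuan [24]. The latter work, like ours, combines an estimate localized at the shock with control of the incoming waves.

### 1.3. Main Difficulties and New Ideas

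Compression inside a strong shock produces a term of order one, with the wrong sign, in the relative entropy balance. The dissipation available to absorb it is weak: it controls only a time-filtered strain rate, and the kernel need not have an exponential moment.

We therefore do not use the relative entropy near a shock. There we take as unknowns the fluxes in the frame of the shock,
$$
W=u-u_*+s(v-v_*),\qquad Z=\sigma-f(v_*)+s(u-u_*).
$$
They vanish on every translate of the profile, so their equations do not involve the shift. They are also of the same order as the perturbation, so no anti-derivative is needed. After a correction of $Z$ by the memory, they satisfy an energy identity in which compression has the *good* sign. Flux unknowns are familiar for scalar viscous laws (see [1]). Our correction is a hereditary version of the effective velocity used in [23].

We join this identity to the relative entropy across wide transition zones. The two energies weight the characteristic modes in the ratios $(1\mp s/\lambda)^2$, where $\lambda$ is the equilibrium sound speed. Behind the shock, the ratio is below one for the incoming mode and above one for the outgoing mode. These are exactly the signs needed, for every shock strength. Ahead of the shock we use a large constant weight, as in the inviscid theory [10].

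A Poincaré inequality for the nonlocal profile operator then recovers the perturbation from the fluxes. As in [2], the nonlocal dissipation is applied to a filtered unknown and the remainder is estimated separately; here the filter acts in time. The highest derivatives are controlled by a compensating function [22] and by characteristic weights of the type used in [5, 17].

Section 2 collects facts on the waves and the kernel. Section 3 reduces the theorems to an a priori estimate, which is proved in Sections 4 and 5. The appendix treats the profile equation.

• **Notation.** The constants $C,c>0$ may depend on $f,g,m$ and the Riemann solution, but not on the data, on $L$ or on the time $T$. We write $(k*z)(t)=\int_0^tk(t-r)z(r)\,dr$. The symbols $\iint$ and $\|\cdot\|$ denote the integral and the $L^2$ norm on $(0,T)\times\mathbb R$. Statements about a shock are written for $j=2$, usually without the index. The case $j=1$ follows by the reflection $(x,u)\mapsto(-x,-u)$.

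## 2. Preliminaries

### 2.1. Approximate Rarefaction Wave

**Lemma 2.1.** *Let $j\notin S$ and $t\ge0$. Then $(v^j,u^j)$ solves the equations in (1.2), $v^j_t\le0$, and the following hold.*

1. *For smooth $H$ and $1\le k\le3$,*
$$\|\partial_xv^j\|_{W^{3,\infty}}+\|\partial_x^k\partial_tH(v^j)\|_{L^1\cap L^\infty}\le C_H(\sqrt L+t)^{-1}.$$
2. *For $(-1)^jx\le1$, we have $\sum_{k=0}^4|\partial_x^k(v^j-v_*)|\le Ce^{-c(L+t)/\sqrt L}$.*
3. *As $t\to\infty$, the difference between $(v^j,u^j)$ and the centered rarefaction tends to zero uniformly in $x$.*

*Proof.* These are the standard estimates of [19], rescaled by $\sqrt L$. Let $x_0$ be the foot of the characteristic through $(t,x)$, and put $\beta=w_x(0,x_0)$. Then
$$
w_x=\frac{\beta}{1+t\beta},\qquad|\partial_x^kw|\le\frac{CL^{-1/2}\beta}{(1+t\beta)^3}\quad(2\le k\le4),\qquad dx=(1+t\beta)\,dx_0 .
$$
This gives (1). In the region of (2), $x_0$ is at distance at least $c(L+t)$ from $(-1)^jL$, on the side of $v_*$. This gives (2). Item (3) is in [19]. ∎

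### 2.2. Shock Profile

**Lemma 2.2.** *Under (1.4), equation (1.3) has a smooth solution $V$ with $V(-\infty)=v_*$, $V(+\infty)=v_+$ and $V'<0$. For every $k\ge1$, $V^{(k)}$ is bounded and*
$$
\int_{\mathbb R}(1+|\xi|)\,|V^{(k)}|\,d\xi<\infty.
$$
*If $v_*-v_+$ is small, then $\|V'\|_{L^\infty}\le C(v_*-v_+)$, with $C$ depending only on $f,g,m,v_*$.*

The proof is in Appendix A. We put $\rho_j=\sum_{k=1}^4|V_j^{(k)}|$. This function is positive and Lipschitz, tends to zero at infinity, and has a finite first moment.

### 2.3. Memory Kernel

For $z\in L^2(0,T)$, let $\|z\|_*$ be the $H^{-1}(\mathbb R)$ norm of its extension by zero. For functions of $(t,x)$ we also take the $L^2$ norm in $x$.

**Lemma 2.3.** *The following hold, with constants independent of $T$.*

1. *$\int_0^Tz\,(a*z)\,dt\ge c\|z\|_*^2$ and $\|a*z\|_{L^2}\le C\|z\|_*$.*
2. *If $w>0$ is Lipschitz and nonincreasing, then $\int_0^Twz\,(a*z)\,dt\ge c\,w(T)\|z\|_*^2$.*
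3. *For any Lipschitz $w$, $\big|\int_0^Twz\,(a*z)\,dt\big|\le C\|w\|_{W^{1,\infty}}\|z\|_*^2$.*
4. *$\|z\|_{L^2(0,T)}^2\le\|z\|_*\big(\|z\|_{H^1(0,T)}+|z(0)|+|z(T)|\big)$.*

*Proof.* Two integrations by parts give
$$
\operatorname{Re}\hat a(\tau)=\tau^{-2}\int_0^\infty(-m'(r))(1-\cos\tau r)\,dr .
$$
This is positive. It tends to $\int a$ as $\tau\to0$, and it is asymptotic to $m(0)\tau^{-2}$ at infinity. Also $|\hat a(\tau)|\le C/(1+|\tau|)$. Plancherel's theorem gives (1). In particular $\mathcal A(t)=\int_0^tz\,(a*z)\ge0$, and (2) follows from $\int_0^Tw\mathcal A'=w(T)\mathcal A(T)-\int_0^Tw'\mathcal A$.

For (3), extend $w$ by constants and let $y=e^{-t}*z$ on $(0,\infty)$. Then $\|y\|_{L^2}=\|z\|_*$, $z=y+y'$ and $a*z=a_0y+(a-m)*y$. Since $\|(a-m)*y\|_{H^1}\le C\|y\|_{L^2}$, integrating the terms containing $y'$ by parts gives (3).

For (4), pair the zero extension of $z$ with its extension by $z(0)e^{t}$ and $z(T)e^{T-t}$. ∎

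We also use the commutator bound
$$
\|w\,(a*z)-a*(wz)\|\le\|z\|\int_0^\infty a(r)\sup|w(t,x)-w(t-r,x)|\,dr, \tag{2.1}
$$
where the supremum runs over the points with $z(t-r,x)\ne0$. By dominated convergence, the integral is small if $w$ is uniformly bounded and the supremum is small for each fixed $r$.

### 2.4. Weighted Poincaré Inequality

Put $G(v)=F(v)-f(v_*)-s^2(v-v_*)$. The linearization of (1.3) is
$$
\mathcal L\varphi(\xi)=G'(V(\xi))\,\varphi(\xi)-\int_0^\infty m(r)\,\big(g'(V)\varphi\big)(\xi+sr)\,dr .
$$

**Lemma 2.4.** *For every $\eta>0$ there are $K$ and $C_\eta$ such that, for all $\varphi\in H^1(\mathbb R)$,*
$$
\int_{\mathbb R}\rho_2\,\varphi^2\,d\xi\le\eta\|\varphi'\|_{L^2(\mathbb R)}^2+C_\eta\Big(|\varphi(0)|^2+\|\mathcal L\varphi\|_{L^2(-K,K)}^2\Big).
$$

This is also proved in Appendix A.

## 3. Proof of Theorems 1.1 and 1.2

We begin with local existence. Here $(\bar v,\bar u)$ is taken with $y_j=0$. On bounded time intervals, a $C^1$ shift changes it only by a function in the class below.

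**Proposition 3.1.** *For small $\iota$, (1.1) has a unique maximal solution with*
$$
p\in C([0,T^*);H^2)\cap C^1([0,T^*);H^1).
$$
*If $T^*<\infty$, then $\|p\|_{H^2}$ is unbounded or $v$ leaves every compact subset of $I$.*

This is standard; see [9] for equal far-field states. Indeed, put $z=\int_0^\infty m(r)g(v(t-r))\,dr$, so that $v=F^{-1}(\sigma+z)$. Then (1.1) is equivalent to
$$
u_t=\sigma_x,\qquad\sigma_t=F'(v)u_x-z_t,\qquad z_t=m(0)g(v)+\int_0^\infty m'(r)g(v(t-r))\,dr .
$$
This is a symmetrizable hyperbolic system for $(u,\sigma,z)$. After subtraction of the reference state, its source is a Volterra operator of order zero, locally Lipschitz on $C([0,T];H^2)$. The usual iteration [13] applies without change.

### 3.1. Construction of Shift

For $j\in S$ we define
$$
\dot y_j(t)=(-1)^j\big[v(t,X_j(t))-V_j(0)\big],\qquad y_j(0)=0. \tag{3.1}
$$
Since $v$ is bounded and $C^1$, this has a unique $C^2$ solution as long as $v$ exists. While $(-1)^jX_j\ge1$, the bracket equals $\phi(t,X_j)$. So if $\|\phi\|_{L^\infty}\le\varepsilon\le|s_j|/2$, then by continuity
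$$
|\dot y_j|=|\phi(t,X_j)|\le\varepsilon,\qquad\tfrac12|s_j|\le(-1)^j\dot X_j\le2|s_j|. \tag{3.2}
$$

### 3.2. Main Proposition: A Priori Estimates

Write $\xi_j=x-X_j(t)$ and $\rho=\sum_{j\in S}\rho_j(\xi_j)$. On $[0,T]$ set
$$
\Lambda^2=\iint\rho\,|p|^2+\sum_{j\in S}\int_0^T|\dot y_j|^2dt,\qquad d=\iota+\delta_L,
$$
$$
N=\sup_{t\le T}\|p(t)\|_{H^2}+\|p_x\|+\|p_{xx}\|+\Lambda+d .
$$
The number $\delta_L$ is given by Lemma 4.2.

**Proposition 3.2.** *There are $\varepsilon_1,L_1,C_0>0$ such that, if $L\ge L_1$, $\iota\le\varepsilon_1$ and $\sup_{t\le T}\|p\|_{H^2}\le\varepsilon_1$, then*
$$
N+\|p_{xt}\|\le C_0\,d .
$$

### 3.3. Global Existence and Asymptotic Stability

Choose $\varepsilon_0$ and $L_0\ge L_1$ so that $C_0(\varepsilon_0+\delta_L)\le\varepsilon_1/2$ for all $L\ge L_0$. Propositions 3.1 and 3.2 and a continuity argument give global existence and (1.7).

The function $\|p_x(t)\|_{L^2}^2$ and its derivative are integrable on $(0,\infty)$, so it tends to zero. Hence $\|p\|_{L^\infty}^2\le\|p\|_{L^2}\|p_x\|_{L^2}\to0$, and $\dot y_j\to0$ by (3.2). Also,
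$$
\bar v-(v^1+v^2-v_*)=-\chi_2(v^1-v_*)-\chi_1(v^2-v_*)\to0
$$
uniformly in $x$, and similarly for $\bar u$. With Lemma 2.1(3), this proves (1.8).

For Theorem 1.2, take $\chi_2\equiv1$ and replace the half-line $x\ge1$ by $\mathbb R$ throughout. All gluing and rarefaction errors are then absent. Thus $\delta_L=0$, and $L$ plays no role. ∎

## 4. Zeroth-Order Estimates

From now on $L$ is large and
$$
\iota\le\varepsilon,\qquad\sup_{t\le T}\|p(t)\|_{H^2}\le\varepsilon,
$$
with $\varepsilon$ small. Thus $v$ stays in a compact subset of $I$, the derivatives $v_x$ and $v_t=u_x$ are bounded, and (3.2) holds. The following terminology organizes the choice of constants.

**Definition 4.1.** A quantity $A\ge0$ is *negligible* if, for every $\eta>0$, there is $C_\eta$ such that
$$
A\le\eta N+C_\eta d
$$
for all $T$, whenever $\varepsilon$ is small enough and $L$ is large enough in terms of $\eta$. A function is negligible if its norm $\|\cdot\|$ is. We write $\simeq$ for equality up to a negligible function.

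Sums and constant multiples of negligible quantities are negligible. So is $A$, if $A^2\le CBN$ with $B$ negligible, or if for every $\eta$ we have $A\le\eta N+B_\eta$ with $B_\eta$ negligible. Since $N$ is nondecreasing in $T$, a bound of this kind at time $T$ also bounds the supremum over $[0,T]$.

Our goal is to show that $N$ itself is negligible. This section proves the first part.

**Lemma 4.1.** *The quantities $\Lambda$, $\sup_{t\le T}\|p\|_{L^2}$ and $\|\psi_x\|$ are negligible.*

### 4.1. Wave Interaction Estimates

Let $\bar\sigma$ be the stress associated with $\bar v$ by (1.1). Put $n=\sigma-\bar\sigma$ and $\gamma=g(v)-g(\bar v)$. Then
$$
n=F(v)-F(\bar v)-m*\gamma-h,\qquad h(t)=\int_0^\infty m(t+r)\gamma(-r)\,dr, \tag{4.1}
$$
and (1.6) gives
$$
\|h(t)\|_{H^2}\le C\iota\,a(t),\qquad\|h_t(t)\|_{H^2}\le C\iota\,m(t).
$$

The shifts perturb the memory of the profiles. By (1.3), the stress associated with a shock $v^j$ is $f(v_*)+s_j^2(v^j-v_*)+e_j$, where
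$$
\begin{aligned}
e_j&=\int_0^\infty m(r)\big[g(V_j(\xi_j+s_jr))-g(v^j(t-r,x))\big]dr\\
&=-\int_0^\infty m(r)\int_0^r\dot y_j(t-r')\,(g\circ V_j)'\big(\xi_j+s_jr+y_j(t)-y_j(t-r')\big)\,dr'dr .
\end{aligned} \tag{4.2}
$$
Set $e=\sum_{j\in S}\chi_je_j$. Since $a_0\gamma-m*\gamma=a*\gamma_t+a(t)\gamma(0)$, the perturbation satisfies
$$
\phi_t=\psi_x+R_1,\qquad\psi_t=(n+e)_x+R_2,\qquad n+e=f(v)-f(\bar v)+b, \tag{4.3}
$$
where
$$
b=a*\gamma_t+a(t)\gamma(0)-h+e,\qquad R_1=\bar u_x-\bar v_t,\qquad R_2=(\bar\sigma-e)_x-\bar u_t .
$$

**Lemma 4.2.** *There are numbers $\delta_L\to0$ and functions $\varpi(t)$, with $\|\varpi\|_{L^2\cap L^\infty(0,\infty)}\le\delta_L$, such that the following hold on $[0,T]$.*

1. *$\bar v_t\le C\rho$, and $\sum_{k=0}^2|\partial_x^k(\bar v_x,\bar u_x,\bar v_t)|\le C\rho+\varpi$. Also $\rho_j(\xi_j)\le\delta_L$ for $(-1)^jx\le1$.*
2. *$(R_1,R_2)=\sum_{j\in S}\chi_j\dot y_j\,(V_j',U_j')(\xi_j)+R^0$, where*
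$$\|R^0\|_{L^2_tH^2_x}+\|R^0\|_{L^{4/3}_tL^1_x}+\|R^0\|_{L^\infty}\le\delta_L .$$
3. *$\|e\|_{L^2_tH^3_x}\le C\Lambda$. Moreover, the $L^2$ norm of $e_j$ on $\{|\xi_j|\ge K\}$ is at most $c_K\Lambda$, where $c_K\to0$ as $K\to\infty$.*

*Proof.* Apply Minkowski's inequality to (4.2). The first bound in (3) follows from $\int rm<\infty$. The second holds with
$$
c_K=\int_0^\infty r\,m(r)\,\|(g\circ V_j)'\|_{L^2(|\xi|\ge K-2|s_j|r)}\,dr,
$$
which tends to zero by dominated convergence.

On $(-1)^jx\ge1$, the composite wave equals the $j$-wave at all times. If this wave is a shock, then $R^0=0$ there. If it is a rarefaction, then $R_1=0$ and $R_2=a*\partial_x\partial_tg(v^j)$. By Lemma 2.1, its $L^1_x\cap H^2_x$ norm is at most $C\,a*(\sqrt L+\cdot)^{-1}$. This tends to zero in $L^{4/3}_t\cap L^\infty_t$ as $L\to\infty$.

For the strip $|x|\le1$, put
$$
\vartheta(t)=\sup_{|x|\le1}\sum_{j=1}^2\sum_{k=0}^4|\partial_x^k(v^j-v_*)(t,x)|,\qquad t\in\mathbb R .
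$$
This function is bounded. By (3.2) and Lemma 2.1, for $t\ge-cL$ we have $\vartheta(t)\le\vartheta_L(\max\{t,0\})$, where
$$
\vartheta_L(t)=C\sum_{j\in S}\sum_{k=1}^5\int_{|\xi|\ge c(L+t)}|V_j^{(k)}|\,d\xi+Ce^{-c(L+t)/\sqrt L}.
$$
By Lemma 2.2, $\vartheta_L\to0$ in $L^1\cap L^\infty(0,\infty)$. On the strip, $R^0$ and its first two $x$-derivatives are bounded by a constant times
$$
\vartheta(t)+\int_0^\infty m(r)\vartheta(t-r)\,dr\le\vartheta_L+m*\vartheta_L+\vartheta_L(0)a(t)+Ca(t+cL).
$$
The right side also tends to zero in $L^1\cap L^\infty(0,\infty)$. This proves (2).

Finally, (1) follows from Lemmas 2.1 and 2.2 with $\varpi=C(\vartheta_L+(\sqrt L+t)^{-1})$. The one-sided bound uses $\bar v_t=\sum\chi_jv^j_t$ and the sign of $v^j_t$ for rarefactions. ∎

We record some consequences. First, $\|(\rho+\varpi)p\|\le C(\Lambda+d)$. Next, for any smooth $H$ and $k=1,2$,
$$
\partial_x^k\big(H(v)-H(\bar v)\big)=H'(v)\,\partial_x^k\phi+O\big((k-1)|\phi_x|+(\rho+\varpi)|\phi|\big). \tag{4.4}
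$$
Together with (4.1) and (4.3), this gives
$$
\|(p_t,p_{xt})\|+\|(\gamma_t,\gamma_{xx},b)\|+\|(n_t,n_x,n_{xx})\|+\sup_{t\le T}\|n\|_{H^2}\le CN. \tag{4.5}
$$
Since $\rho_j\ge c$ on $[-1,1]$, the fundamental theorem of calculus in $x$ gives
$$
\int_0^T|p(t,X_j(t)+\xi)|^2dt\le C(1+|\xi|)N^2 .
$$
Write $\|\cdot\|_K$ for the $L^2$ norm on the strip $\{|\xi_j|\le K\}$. It follows that
$$
\|p\|_K\le C(1+K)N,\qquad\iint_{|\xi_j|\ge K}\rho_j|p|^2\le CN^2\int_{|\xi|\ge K}(1+|\xi|)\rho_j\,d\xi . \tag{4.6}
$$

### 4.2. Relative Entropy away from the Shocks

Let $\theta(\xi)$ equal $1$ for $|\xi|\le1$, $\cos(\frac\pi2(|\xi|-1))$ for $1\le|\xi|\le2$, and $0$ otherwise. For $0<\kappa\le1$ and $L>1+2/\kappa$, put $\theta_j=\theta(\kappa\xi_j)$.

Define the weight $\Omega$ to be $1-\sum_{j\in S}\theta_j^2$, multiplied in the region ahead of the $j$-shock by the constant
$$
A_j=1+(1+v_*-v_j)\Big(1+\frac{|s_j|}{\sqrt{f'(v_j)}}\Big)^2 .
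$$
Then $\sqrt\Omega$ is bounded and $C\kappa$-Lipschitz in $(t,x)$, and it vanishes where $|\xi_j|\le1/\kappa$. Set
$$
\Theta=\sum_{j\in S}|\partial_x\theta_j^2|\le C\kappa,\qquad\mathcal T^2=\iint\Theta\,|p|^2 .
$$

In the rest of this section, $o(1)$ denotes a quantity that can be made arbitrarily small, uniformly in $T$, by taking first $\kappa$ small, and then $\varepsilon$ small and $L$ large. Constants that depend on $\kappa$ are written $C_\kappa$.

The 2-shock has two transition zones, where $1/\kappa\le|\xi_2|\le2/\kappa$. Put $\lambda=\sqrt{f'(v_*)}$ in the zone behind it and $\lambda=\sqrt{f'(v_+)}$ in the zone ahead. Define $\phi_\pm=\lambda\phi\mp\psi$ and
$$
\mathcal B_2=\frac14\iint_{1\le\kappa|\xi_2|\le2}\Omega_x\big[(s-\lambda)\phi_+^2+(s+\lambda)\phi_-^2\big].
$$
The term $\mathcal B_1$ is defined by reflection. The relative entropy is
$$
E=\frac{\psi^2}2+\int_{\bar v}^v\big(f(v')-f(\bar v)\big)\,dv'\sim|p|^2 .
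$$

**Lemma 4.3.** *With $z=(\Omega\,g'(\bar v))^{1/2}\psi_x$,*
$$
\int\Omega E\,dx\Big|_{t=T}+c\|z\|_*^2+\sum_{j\in S}\mathcal B_j\le o(1)(N^2+\mathcal T^2)+CdN .
$$

*Proof.* Let $f(v|\bar v)=f(v)-f(\bar v)-f'(\bar v)\phi\ge0$. By (4.3),
$$
E_t=\big(\psi(n+e)\big)_x-\psi_xb+\psi R_2+(f(v)-f(\bar v))R_1+\bar v_t\,f(v|\bar v).
$$
We multiply by $\Omega$ and integrate. The initial term is at most $Cd^2$.

**Control of the sources.** By Lemma 4.2(1) and (4.6),
$$
\iint\Omega\,\bar v_t\,f(v|\bar v)\le C\iint\Omega\rho\phi^2\le o(1)N^2 .
$$
The shift parts of $R_1$ and $R_2$ contribute at most
$$
C\Lambda^2\sum_{j\in S}\Big(\int_{|\xi|\ge1/\kappa}\rho_j\Big)^{1/2}\le o(1)N^2 .
$$
Since $\|p\|_{L^4_tL^\infty_x}\le CN$, the term $R^0$ contributes at most $CdN$. By Lemma 4.2(3), the part $b-a*\gamma_t$ of $b$ contributes at most $o(1)N^2+CdN$.

**Control of the memory term.** Put $B=g'(\bar v)^{1/2}$. We have
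$$
\gamma_t=B^2\psi_x+(g'(v)-g'(\bar v))(\psi_x+\bar v_t)+g'(v)R_1 .
$$
Hence $\|\sqrt\Omega\,\gamma_t-Bz\|\le o(1)N+Cd$.

Fix $r>0$. We have $|\sqrt\Omega(t,x)-\sqrt\Omega(t-r,x)|\le C\kappa r$. If $z(t-r,x)\neq0$, then $|\xi_j|\ge1/\kappa-2|s_j|r$ at the point $x$ throughout $[t-r,t]$. In that case Lemma 4.2(1) gives $|B(t,x)-B(t-r,x)|=o(1)$. Two applications of (2.1) now yield
$$
\|\sqrt\Omega\,(a*\gamma_t)-B\,(a*z)\|\le o(1)N+Cd .
$$
By Lemma 2.3(1),
$$
\iint\Omega\,\psi_x\,(a*\gamma_t)\ge c\|z\|_*^2-o(1)N^2-CdN .
$$

**Control of the transition terms.** Near the 2-shock, the derivatives of $\Omega$ produce $\iint\Omega_x(\dot XE+\psi(n+e))$ on the left side. In the transition zones,
$$
\dot XE+\psi(n+e)=\frac s2(\lambda^2\phi^2+\psi^2)+\lambda^2\phi\psi+O\big(o(1)|p|^2+|p||b|\big).
$$
The main part equals $\frac14[(s-\lambda)\phi_+^2+(s+\lambda)\phi_-^2]$. The error is acceptable, because $|\Omega_x|\le C\Theta$ and $\iint\Theta|p||b|\le C\sqrt\kappa\,\mathcal TN$. ∎

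### 4.3. Flux Energy near a Shock

Let $2\in S$. We work on $x\ge1$, where the composite wave is the shifted profile. Define
$$
W=u-u_*+s(v-v_*),\qquad Z=\sigma-f(v_*)+s(u-u_*),
$$
$$
\zeta=g'(v)W_x,\qquad Y=Z-a*\zeta .
$$
In terms of the perturbation,
$$
W=\psi+s\phi,\qquad Z=f(v)-f(\bar v)+s\psi+b. \tag{4.7}
$$
So the $L^2$ norm of $\zeta$ on $x\ge1$ is at most $CN$, and $\|(W,Y)\|_{2/\kappa}\le C_\kappa N$.

Put $D=\partial_t+s\partial_x$. By (1.1) we have $Dv=W_x$, $W_t=Z_x$ and $Z_t=D\sigma$. Moreover,
$$
D(m*g(v))=m*\zeta+m(t)g(v_0),\qquad(a*\zeta)_t=a_0\zeta-m*\zeta .
$$
Therefore
$$
W_t=Z_x,\qquad Y_t=f'(v)W_x+J, \tag{4.8}
$$
where
$$
J=-m(t)g(v_0)-D\int_0^\infty m(t+r)g(v^\flat(-r))\,dr .
$$
The same computation applies to the unshifted traveling wave, for which $W=Y=0$. Hence $J$ vanishes on the data of that wave. Subtracting gives $J=-m(t)\gamma(0)-Dh$, so the $L^2$ norm of $J$ on $x\ge1$ is at most $C\iota$.

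For $0<\mu\le1$, let $\omega=1+\mu(v_*-V(\xi_2))$. Let $\omega^\infty$ be its limit on each side of the shock, namely $1$ behind and $1+\mu(v_*-v_+)$ ahead. Set
$$
\widetilde{\mathcal B}_2=\frac14\iint\omega^\infty(\theta_2^2)_x\Big[(s-\lambda)\Big(1-\frac s\lambda\Big)^2\phi_+^2+(s+\lambda)\Big(1+\frac s\lambda\Big)^2\phi_-^2\Big].
$$

**Lemma 4.4.** *Under (A) or (B), there is $\mu$, independent of $\kappa$, such that*
$$
c\iint\theta_2^2\,|V'|\,(W^2+Y^2)+\widetilde{\mathcal B}_2\le o(1)(N^2+\mathcal T^2)+C_\kappa dN .
$$

*Proof.* Write $\theta=\theta_2$ and
$$
\mathcal F=\frac{W^2}2+\frac{Y^2}{2f'(v)} .
$$
By (4.8) and $v_t=u_x$,
$$
\mathcal F_t=(WZ)_x-W_x\,(a*\zeta)-\frac{f''(v)\,u_x}{2f'(v)^2}Y^2+\frac{YJ}{f'(v)} .
$$
Multiply by $\omega\theta^2$, integrate, and drop the nonnegative term at time $T$. Since $e=0$ at $t=0$, the initial term is at most $Cd^2$. We obtain $I_1+I_2+I_3\le C_\kappa dN$, where
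$$
I_1=\iint\omega\theta^2W_x\,(a*\zeta),\qquad I_3=\iint\omega\,(\theta^2)_x\,(\dot X\mathcal F+WZ),
$$
$$
I_2=\iint\theta^2\Big[\mu|V'|\,(\dot X\mathcal F+WZ)+\omega\frac{f''(v)\,u_x}{2f'(v)^2}Y^2\Big].
$$

**Control of $I_1$.** Put $w=\omega/g'(V(\xi_2))$. By (2.1) and $|v-V|\le\varepsilon$,
$$
I_1\ge\iint w\,\theta\zeta\,\big(a*(\theta\zeta)\big)-o(1)N^2 .
$$
At fixed $x$, the value $V(\xi_2)$ increases with $t$. Under (A), $w$ is therefore nonincreasing in $t$, and Lemma 2.3(2) applies.

Under (B), Lemma 2.2 shows that $w-1/g'(v_*)$ is $O(\delta_*)$ in $W^{1,\infty}(0,T)$, uniformly in $x$ and $\mu$. Then Lemma 2.3(1) and (3) apply if $\delta_*$ is small. This fixes $\delta_*$.

In both cases the last integral is at least $c\|\theta\zeta\|_*^2$. Using Lemma 2.3(1) and (2.1) once more,
$$
I_1\ge c_1\|\theta\,(a*\zeta)\|^2-o(1)N^2,
$$
with $c_1>0$ independent of $\mu$ and $\kappa$.

**Control of $I_2$.** We have $u_x=s|V'|+\psi_x$ with $|\psi_x|\le\varepsilon$. Also $Z=Y+a*\zeta$ and $\dot X\ge s/2$. By Young's inequality,
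$$
I_2\ge\iint\theta^2|V'|\Big[\frac{\mu s}8W^2+(c-C\mu)Y^2-C\mu\,(a*\zeta)^2\Big]-C_\kappa\varepsilon N^2 .
$$
Fix $\mu$ small. Then
$$
I_1+I_2\ge c\iint\theta^2|V'|\,(W^2+Y^2)-o(1)N^2 .
$$

**Control of $I_3$.** Put $Y^0=\lambda^2\phi+s\psi$ and $\tilde b=|b|+|a*\zeta|$. In the transition zones, (4.7) shows that $Y$ and $Z$ both equal $Y^0+O(o(1)|p|+\tilde b)$. Moreover,
$$
\frac{Y^0}\lambda-W=\Big(1-\frac s\lambda\Big)\phi_+,\qquad\frac{Y^0}\lambda+W=\Big(1+\frac s\lambda\Big)\phi_- ,
$$
and
$$
\frac s2\Big(W^2+\frac{(Y^0)^2}{\lambda^2}\Big)+WY^0=\frac{s-\lambda}4\Big(\frac{Y^0}\lambda-W\Big)^2+\frac{s+\lambda}4\Big(\frac{Y^0}\lambda+W\Big)^2 .
$$
Consequently,
$$
|I_3-\widetilde{\mathcal B}_2|\le C\iint\Theta\,\big(o(1)|p|^2+|p|\tilde b+\tilde b^2\big)\le o(1)(\mathcal T^2+N^2).\qquad∎
$$

### 4.4. Matching of the Two Energies

**Lemma 4.5.** *We have*
$$
\int\Omega E\,dx\Big|_{t=T}+\|z\|_*^2+\sum_{j\in S}\iint\theta_j^2|V_j'|\,(W_j^2+Y_j^2)\le o(1)N^2+C_\kappa dN. \tag{4.9}
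$$
*In particular, $\|(W_j,Y_j)\|_K$ is negligible for each fixed $K$.*

*Proof.* Behind the 2-shock we have $(\theta_2^2)_x=\Theta=-\Omega_x$, $\omega^\infty=1$ and $0<s<\lambda$. There the integrand of $\mathcal B_2+\widetilde{\mathcal B}_2$ is
$$
\frac\Theta4\Big\{(\lambda-s)\Big[1-\Big(1-\frac s\lambda\Big)^2\Big]\phi_+^2+(\lambda+s)\Big[\Big(1+\frac s\lambda\Big)^2-1\Big]\phi_-^2\Big\}.
$$
Ahead of it we have $(\theta_2^2)_x=-\Theta$, $\Omega_x=A_2\Theta$ and $s>\lambda$. There the integrand is
$$
\frac\Theta4\Big\{(s-\lambda)\Big[A_2-\omega^\infty\Big(1-\frac s\lambda\Big)^2\Big]\phi_+^2+(s+\lambda)\Big[A_2-\omega^\infty\Big(1+\frac s\lambda\Big)^2\Big]\phi_-^2\Big\}.
$$
All four coefficients are positive and independent of $\kappa$. Hence $\sum_{j\in S}(\mathcal B_j+\widetilde{\mathcal B}_j)\ge c\,\mathcal T^2$. Adding Lemmas 4.3 and 4.4 and absorbing $o(1)\mathcal T^2$ gives (4.9).

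For $\kappa<1/K$, the weight $\theta_j^2|V_j'|$ is bounded below on $|\xi_j|\le K$ by a positive constant that depends only on $K$. This gives the last assertion. ∎

### 4.5. Recovery of the Perturbation from the Fluxes

**Lemma 4.6.** *The quantity $\Lambda$ is negligible.*

*Proof.* We treat the 2-shock. We use the interpolation inequality
$$
\|\varphi'\|_{L^2\cap L^\infty(-K,K)}\le\eta\|\varphi''\|_{L^2(-K,K)}+C_{\eta,K}\|\varphi\|_{L^2(-K,K)}. \tag{4.10}
$$
By Lemma 4.5 and (4.10), $\|\zeta\|_K$ and $\|W_x(\cdot,X(\cdot))\|_{L^2(0,T)}$ are negligible, for every $K$.

**Step 1: The shift.** Differentiating (3.1) gives $\ddot y=v_x\dot y+W_x$, with $v_x$ and $W_x$ evaluated at $x=X(t)$. There $v_x\le V'(0)+\varepsilon\le-c$. Therefore
$$
\|\dot y\|_{L^2(0,T)}\le C\iota+C\|W_x(\cdot,X)\|_{L^2(0,T)},
$$
which is negligible.

**Step 2: The stress flux.** For any $K$ and $K'$, splitting the convolution at $r=K'$ gives
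$$
\|a*\zeta\|_K\le C\|\zeta\|_{K+2sK'}+CN\int_{K'}^\infty a .
$$
Thus $\|a*\zeta\|_K$ is negligible, and so is $\|Z\|_K$.

**Step 3: The profile equation at a fixed time.** Define
$$
\Pi(t,x)=G(v(t,x))-\int_0^\infty m(r)\,g(v(t,x+sr))\,dr .
$$
Since $Z-sW=G(v)-\int_0^\infty m(r)g(v(t-r,x))\,dr$, we have
$$
\Pi=Z-sW-\int_0^\infty m(r)\big[g(v(t,x+sr))-g(v(t-r,x))\big]dr .
$$
Recall that $Dg(v)=\zeta$, and that $\bar v$ is an exact traveling wave for $t\le0$ and $x\ge1$. So the bracket equals
$$
\int_0^{\min\{r,t\}}\zeta\big(t-r',x+s(r-r')\big)\,dr'+\mathbf 1_{r>t}\big[\gamma(0,x+s(r-t))-\gamma(t-r,x)\big].
$$
If $|\xi_2|\le K$ at $(t,x)$, then $\zeta$ is evaluated here at points with $x\ge1$ and $|\xi_2|\le K+2sr$. Splitting again at $r=K'$,
$$
\|\Pi\|_K\le C\|(W,Z)\|_K+C\|\zeta\|_{K+2sK'}+CN\int_{K'}^\infty r\,m(r)\,dr+C\iota\|a\|_{L^2}.
$$
Hence $\|\Pi\|_K$ is negligible.

**Step 4: Conclusion.** The expression defining $\Pi$ vanishes on $V(\cdot-X(t))$. Regarding $\phi(t,\cdot)$ as a function of $\xi_2$, we get
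$$
|\Pi-\mathcal L\phi|\le C\varepsilon\Big(|\phi(t,x)|+\int_0^\infty m(r)\,|\phi(t,x+sr)|\,dr\Big)\qquad(x\ge1).
$$
By (4.6) and $\int(1+r)m<\infty$, the right side has $\|\cdot\|_K$ norm at most $C_K\varepsilon N$. So $\|\mathcal L\phi\|_K$ is negligible for every $K$.

Now apply Lemma 2.4 at each time, using $\phi(t,X(t))=\dot y$:
$$
\iint\rho_2\,\phi^2\le\eta\|\phi_x\|^2+C_\eta\big(\|\dot y\|_{L^2(0,T)}^2+\|\mathcal L\phi\|_K^2\big).
$$
Thus $\rho_2^{1/2}\phi$ is negligible. Finally, $\psi=W-s\phi$ on each fixed strip, and the region outside the strip is controlled by (4.6). Hence $\rho_2^{1/2}\psi$ is negligible as well. ∎

### 4.6. Proof of Lemma 4.1

Since $\rho_j$ is positive and continuous, $\|p\|_{2/\kappa}\le C_\kappa\Lambda$. Differentiating $\int\theta_j^2|p|^2dx$ in time and using (4.5) gives
$$
\int\theta_j^2|p|^2dx\Big|_{t=T}\le Cd^2+C_\kappa\Lambda N .
$$
As $\Omega+\sum\theta_j^2\ge1$, inequality (4.9) yields
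$$
\|p(T)\|_{L^2}^2\le o(1)N^2+C_\kappa(d+\Lambda)N .
$$
Choose $\kappa$ first, and then apply Lemma 4.6. This shows that $\sup_{t\le T}\|p\|_{L^2}$ is negligible.

By (4.5), we have $\|z\|+\|z_t\|+\sup_{t\le T}\|z\|_{L^2}\le CN$, uniformly in $\kappa$. Lemma 2.3(4) then gives $\|z\|^2\le C\|z\|_*N$. Hence
$$
\|\psi_x\|^2\le C\|z\|_*N+C\sum_{j\in S}\|\psi_x\|_{2/\kappa}^2 .
$$
The first term is controlled by (4.9). For fixed $\kappa$, the local norms are negligible by (4.10) and Lemma 4.6. So $\|\psi_x\|$ is negligible. If $S$ is empty, the same argument applies with $\Omega=1$ and $\Lambda=0$. ∎

## 5. Higher Order Estimates

By Lemmas 4.1 and 4.2, the function $(\rho+\varpi)p$ is negligible. So are the $L^2_tH^2_x$ norms of $R_1$, $R_2$, $e_x$, $h$ and $h_t$. By interpolation, $\sup_{t\le T}\|p\|_{H^1}$ is negligible too.

In this section we put
$$
\nu=\sqrt{F'(v)},\qquad\beta=\frac{g'(v)}{F'(v)} .
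$$
Both functions are uniformly Lipschitz in $(t,x)$. Since $f'>0$,
$$
0<c\le a_0\beta\le1-c,\qquad\|m*\varphi\|\le a_0\|\varphi\|. \tag{5.1}
$$

### 5.1. First-Order Estimate

**Lemma 5.1.** *The function $\phi_x$ is negligible.*

*Proof.* Multiply the second equation of (4.3) by $n_x$ and integrate by parts:
$$
\|n_x\|^2=\Big[\int n_x\psi\,dx\Big]_0^T+\iint n_t\psi_x-\iint n_x(e_x+R_2).
$$
By (4.5), the right side is at most $N$ times a negligible quantity. So $n_x\simeq0$.

By (4.1) and (4.4), $\gamma_x\simeq\beta\,(n_x+m*\gamma_x)$. Now (5.1) gives $\gamma_x\simeq0$, and therefore $\phi_x\simeq0$. ∎

### 5.2. Second-Order Estimate

Set $P=\psi_{xx}$ and $Q=n_{xx}$. By (4.3),
$$
\psi_{xt}\simeq Q,\qquad P_t\simeq Q_x. \tag{5.2}
$$
Differentiating (4.1) in time gives
$$
n_t=\nu^2(\psi_x+R_1)+(F'(v)-F'(\bar v))\,\bar v_t-m(0)\gamma-m'*\gamma-h_t. \tag{5.3}
$$
In particular, $n_{xt}\simeq\nu^2P$. We first identify two kinds of lower-order terms.

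**Lemma 5.2.**

1. *For every $k\in L^1(0,\infty)$ we have $k*\gamma_{xx}\simeq0$. Moreover, $\gamma_{xx}\simeq\beta Q$ and $\nu^2\phi_{xx}\simeq Q$.*
2. *If $B$ is uniformly bounded in $W^{1,\infty}((0,T)\times\mathbb R)$, then $\big|\iint B\,(Q^2-\nu^2P^2)\big|$ is at most $N$ times a negligible quantity.*

*Proof.* (1) By (4.1), (4.4) and Lemma 5.1,
$$
\gamma_{xx}\simeq g'(v)\phi_{xx}\simeq\beta\,(Q+m*\gamma_{xx}).
$$
For $k\in W^{1,1}(0,\infty)$, an integration by parts in time gives
$$
k*(\beta\psi_{xt})=k(0)\beta\psi_x+k'*(\beta\psi_x)-k(t)\,(\beta\psi_x)|_{t=0}-k*(\beta_t\psi_x)\simeq0 .
$$
By (5.2), $k*(\beta Q)\simeq0$. Taking $k=m$ gives $m*\gamma_{xx}\simeq m*(\beta\,(m*\gamma_{xx}))$, so $m*\gamma_{xx}\simeq0$ by (5.1).

The last two assertions of (1) follow, and so does the first for $k\in W^{1,1}$. It extends to $k\in L^1$ by density, because $\|\gamma_{xx}\|\le CN$.

(2) Up to $N$ times a negligible quantity, the integral equals
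$$
\iint B\,(n_{xx}\psi_{xt}-n_{xt}\psi_{xx})=\Big[\int B\,n_{xx}\psi_x\,dx\Big]_0^T+\iint\psi_x\,(B_xn_{xt}-B_tn_{xx}).
$$
This identity holds by density. Its right side is at most $CN(\sup_{t\le T}\|\psi_x\|_{L^2}+\|\psi_x\|)$. ∎

**Lemma 5.3.** *The quantities $\|p_{xx}\|$ and $\sup_{t\le T}\|p_{xx}\|_{L^2}$ are negligible.*

*Proof.* Differentiate (5.3) twice in $x$. The term $(\nu^2)_{xx}\psi_x$ is negligible, since it is $O(|\psi_x|+\varepsilon|\phi_{xx}|)$. Using (4.4) and Lemma 5.2(1) for the other terms, we get
$$
Q_t\simeq\nu^2P_x+2(\nu^2)_xP+\frac{F''(v)\,\bar v_t}{\nu^2}\,Q-m(0)\beta\,Q .
$$

Introduce the characteristic variables $z_\pm=Q\mp\nu P$. In the coefficients that contain derivatives, we may replace $v$ by $\bar v$, $v_x$ by $\bar v_x$, and both $v_t$ and $\bar v_t$ by $\bar u_x$. This changes the coefficients by $O(\varepsilon+\delta_L)$, so the error is negligible. We obtain
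$$
(\partial_t\pm\nu\partial_x)z_\pm\simeq-\frac{m(0)\beta}2\,(z_++z_-)+C_\pm z_\pm+C_\pm'z_\mp. \tag{5.4}
$$
Here $C_\pm$ and $C'_\pm$ are linear in $(\bar v_x,\bar u_x)$, with coefficients smooth in $\bar v$. They are uniformly Lipschitz and bounded by $C(\rho+\delta_L)$.

For $M\ge1$, define the weights
$$
\alpha_\pm=\exp\Big(\mp M\sum_{j\in S}\int_0^{\xi_j}\rho_j\Big).
$$
They are Lipschitz, and bounded above and below in terms of $M$. By (1.4), $\nu-|\dot X_j|\ge c$ where $(-1)^jx\ge1$. Elsewhere $\rho_j\le\delta_L$. Therefore
$$
(\partial_t\pm\nu\partial_x)\alpha_\pm=-M\sum_{j\in S}(\nu\mp\dot X_j)\rho_j\,\alpha_\pm\le(-cM\rho+CM\delta_L)\,\alpha_\pm .
$$

Multiply (5.4) by $2\alpha_\pm z_\pm$, integrate, and sum over the two signs. Since $\nu$ is Lipschitz, this is justified by Friedrichs' lemma. Using $|\nu_x|\le C(\rho+\varepsilon+\delta_L)$, we find
$$
\begin{aligned}
&\sum_\pm\int\alpha_\pm z_\pm^2\,dx\Big|_{t=T}+\sum_\pm\iint\big[m(0)\beta+(cM-C)\rho\big]\alpha_\pm z_\pm^2\\
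&\qquad\le\iint B\,z_+z_-+N\cdot(\text{negligible}),
\end{aligned}
$$
where $B=\sum_\pm\alpha_\pm(2C'_\pm-m(0)\beta)$.

Fix $M$ with $cM\ge C$. Since $z_+z_-=Q^2-\nu^2P^2$, Lemma 5.2(2) controls the cross term. Thus $\|(P,Q)\|$ and $\sup_{t\le T}\|(P,Q)\|_{L^2}$ are negligible. By Lemma 5.2(1), so are $\phi_{xx}$ and $\gamma_{xx}$.

Finally, (4.1) and (4.4) give, for each $t\le T$,
$$
\|\phi_{xx}(t)\|_{L^2}\le C\big(\|Q(t)\|_{L^2}+\|m\|_{L^2}\|\gamma_{xx}\|+\|\phi(t)\|_{H^1}+\iota\big).
$$
The supremum of the right side is negligible. ∎

**Proof of Proposition 3.2.** By Lemmas 4.1, 5.1 and 5.3, $N$ is negligible. Taking $\eta=\frac12$ in Definition 4.1 gives $\varepsilon_1$ and $L_1$ for which $N\le\frac12N+Cd$. Since $N$ is finite, $N\le2Cd$. The bound for $p_{xt}$ follows from (4.5). ∎

## Appendix A. Proof of Lemmas 2.2 and 2.4

We use the variable $\tau=-\xi/s$, and primes now denote $\tau$-derivatives. In this appendix, $(k\star y)(\tau)=\int_0^\infty k(r)y(\tau-r)\,dr$. The profile equation becomes
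$$
G(V)=m\star g(V). \tag{A.1}
$$

### A.1. Proof of Lemma 2.2

By (1.4), $G'\ge c$ on $[v_+,v_*]$. By the convexity of $f$, the function
$$
\Delta(v):=a_0g(v)-G(v)=f(v_*)+s^2(v-v_*)-f(v)
$$
vanishes at $v_+$ and $v_*$, and satisfies $\Delta(v)\ge c(v-v_+)(v_*-v)$ between them.

**Existence.** Fix a small $\alpha>0$. Starting from the constant $v_++\alpha$, iterate the map
$$
V\mapsto\begin{cases}v_++\alpha,&\tau<0,\\ G^{-1}(m\star g(V)),&\tau\ge0.\end{cases}
$$
The map preserves order, and the first iterate lies above $v_++\alpha$ because $\Delta>0$. So the iterates are nondecreasing in $\tau$, bounded by $v_*$, and increase to a limit $V_\alpha$.

This limit solves (A.1) on $[0,\infty)$ and is continuous there. Its limit at $+\infty$ is a zero of $\Delta$, hence equals $v_*$. As $\alpha\to0$, we have $V_\alpha(0)\to v_+$, and the defect in (A.1) for $\tau<0$, which is $\Delta(v_++\alpha)$, tends to zero.

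Translate $V_\alpha$ so that its value at $0$ is $(v_++v_*)/2$. By Helly's theorem, a subsequence converges pointwise to a nondecreasing solution $V$ of (A.1) on $\mathbb R$ with the same value at $0$. Its limits are zeros of $\Delta$, so they are $v_+$ and $v_*$.

**Regularity and strict monotonicity.** For bounded $y$ we have $(m\star y)'=m(0)y+m'\star y$. Hence $V$ is smooth, with bounded derivatives, and
$$
G'(V)V'=m\star(g(V))'=\int_0^\infty(-m'(r))\big[g(V(\tau))-g(V(\tau-r))\big]dr. \tag{A.2}
$$
For weak shocks $G'\ge a_0g'(v_*)/2$, and (A.2) gives $\|V'\|_{L^\infty}\le C(v_*-v_+)$.

Suppose that $V'(\tau_0)=0$. Since $m>0$ on some interval $(0,r_0)$, (A.2) forces $V'=0$ on $[\tau_0-r_0,\tau_0]$. Iterating, $V=v_+$ on $(-\infty,\tau_0]$. Gronwall's inequality in (A.1) then gives $V\equiv v_+$, a contradiction.

**Moments.** By (A.1) and Fubini's theorem,
$$
\int_{\mathbb R}\Delta(V)\,d\tau=\int_0^\infty m(r)\int_{\mathbb R}\big[g(V(\tau))-g(V(\tau-r))\big]d\tau\,dr=\big(g(v_*)-g(v_+)\big)\int_0^\infty rm\,dr .
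$$
So $V-v_+$ is integrable at $-\infty$ and $v_*-V$ is integrable at $+\infty$. Equivalently, $\int(1+|\tau|)V'<\infty$.

Since $\int(1+r)|m'|=m(0)+a_0$, convolution with $m'$ preserves $L^1((1+|\tau|)\,d\tau)$. The bounds for higher derivatives follow by induction from
$$
(G(V))^{(k+1)}=m(0)\,(g(V))^{(k)}+m'\star(g(V))^{(k)}.\qquad∎
$$

### A.2. Proof of Lemma 2.4

We first show that *if $\varphi'\in L^2(\mathbb R)$ and $\mathcal L\varphi=0$, then $\varphi$ is a multiple of $V'$.*

Note that $|\varphi|\le C(1+|\tau|)^{1/2}$, and that $\mathcal LV'=0$ by (A.2). Put
$$
y=g'(V)\varphi,\qquad q=\frac{s^2-f'(V)}{g'(V)} .
$$
By Lemma 2.2, $y'\in L^2$. The equation $\mathcal L\varphi=0$ becomes
$$
qy=a_0y-m\star y=a\star y'. \tag{A.3}
$$
As $\tau\to-\infty$, $q$ has a positive limit and $q'\to0$. In particular, (A.3) shows that $y$ is square integrable near $-\infty$.

Take $\tau_0$ very negative, independently of $\varphi$. Subtract a multiple of $V'$ from $\varphi$ so that $y(\tau_0)=0$. The Fourier argument for Lemma 2.3(1), applied to $y'\mathbf 1_{\tau<\tau_0}$, gives
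$$
c\int_{-\infty}^{\tau_0}q^2y^2\le\int_{-\infty}^{\tau_0}y'\,(a\star y')=\int_{-\infty}^{\tau_0}q\,yy'=-\frac12\int_{-\infty}^{\tau_0}q'y^2 .
$$
For $\tau_0$ negative enough, this forces $y=0$ on $(-\infty,\tau_0]$. Since $a_0-q=G'(V)/g'(V)\ge c$, Gronwall's inequality in (A.3) gives $y\equiv0$. This proves the claim.

We return to the variable $\xi$. Suppose that Lemma 2.4 fails for some $\eta$. Then there are $\varphi_k\in H^1$ with
$$
1=\int\rho_2\varphi_k^2>\eta\|\varphi_k'\|_{L^2}^2+k\big(|\varphi_k(0)|^2+\|\mathcal L\varphi_k\|_{L^2(-k,k)}^2\big).
$$
Thus $|\varphi_k|\le C(1+|\xi|)^{1/2}$. A subsequence converges locally uniformly to a function $\varphi$ with $\varphi'\in L^2$ and $\varphi(0)=0$.

The first moments of $\rho_2$ and $m$ are finite, so dominated convergence gives $\int\rho_2\varphi^2=1$ and $\mathcal L\varphi=0$. By the claim, $\varphi$ is a multiple of $V'$. Since $V'(0)\ne0$, we get $\varphi=0$, a contradiction. ∎

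## References

[1] A. Bressan, L. Caravenna and W. Shen, *Local asymptotic patterns for viscous approximations of conservation laws*, arXiv:2605.00189.

[2] J. Cheng and N. Eun, *Long-time behavior towards generic Riemann solutions for radiative Euler equations*, arXiv:2610.41106.

[3] C. M. Dafermos, *Development of singularities in the motion of materials with fading memory*, Arch. Ration. Mech. Anal. 91 (1986), 193–205.

[4] C. M. Dafermos and J. A. Nohel, *Energy methods for nonlinear hyperbolic Volterra integrodifferential equations*, Comm. Partial Differential Equations 4 (1979), 219–278.

[5] J. Goodman, *Nonlinear asymptotic stability of viscous shock profiles for conservation laws*, Arch. Ration. Mech. Anal. 95 (1986), 325–344.

[6] J. M. Greenberg, *The existence of steady shock waves in nonlinear materials with memory*, Arch. Ration. Mech. Anal. 24 (1967), 1–21.

[7] H. Hattori, *Nonlinear stability of rarefaction waves for a viscoelastic material with memory*, Trans. Amer. Math. Soc. 342 (1994), 645–669.

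[8] H. Hattori and S. Kawashima, *Nonlinear stability of travelling wave solutions for viscoelastic materials with fading memory*, J. Differential Equations 127 (1996), 174–196.

[9] W. J. Hrusa and J. A. Nohel, *The Cauchy problem in one-dimensional nonlinear viscoelasticity*, J. Differential Equations 59 (1985), 388–412.

[10] M.-J. Kang and A. Vasseur, *Criteria on contractions for entropic discontinuities of systems of conservation laws*, Arch. Ration. Mech. Anal. 222 (2016), 343–391.

[11] M.-J. Kang and A. Vasseur, *Contraction property for large perturbations of shocks of the barotropic Navier–Stokes system*, J. Eur. Math. Soc. 23 (2021), 585–638.

[12] M.-J. Kang, A. Vasseur and Y. Wang, *Time-asymptotic stability of composite waves of viscous shock and rarefaction for barotropic Navier–Stokes equations*, Adv. Math. 419 (2023), 108963.

[13] T. Kato, *The Cauchy problem for quasi-linear symmetric hyperbolic systems*, Arch. Ration. Mech. Anal. 58 (1975), 181–205.

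[14] Y.-S. Kwon, J. Meng and A. Vasseur, *$a$-contraction applied to the time-asymptotic stability of weak shocks for a general 1-D viscous system*, arXiv:2611.01258.

[15] T.-P. Liu, *Nonlinear waves for viscoelasticity with fading memory*, J. Differential Equations 76 (1988), 26–46.

[16] R. C. MacCamy, *A model for one-dimensional, nonlinear viscoelasticity*, Quart. Appl. Math. 35 (1977), 21–33.

[17] C. Mascia and K. Zumbrun, *Stability of large-amplitude shock profiles of general relaxation systems*, SIAM J. Math. Anal. 37 (2005), 889–913.

[18] A. Matsumura and K. Nishihara, *On the stability of travelling wave solutions of a one-dimensional model system for compressible viscous gas*, Japan J. Appl. Math. 2 (1985), 17–25.

[19] A. Matsumura and K. Nishihara, *Asymptotics toward the rarefaction waves of the solutions of a one-dimensional model system for compressible viscous gas*, Japan J. Appl. Math. 3 (1986), 1–13.

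[20] Y. Mei and P. Yuan, *Orbital stability and the vanishing viscosity limit for barotropic Navier–Stokes shocks of arbitrary strength*, arXiv:2612.44982.

[21] M. Renardy, W. J. Hrusa and J. A. Nohel, *Mathematical Problems in Viscoelasticity*, Longman, 1987.

[22] Y. Shizuta and S. Kawashima, *Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation*, Hokkaido Math. J. 14 (1985), 249–275.

[23] A. Vasseur and L. Yao, *Nonlinear stability of viscous shock wave to one-dimensional compressible isentropic Navier–Stokes equations with density dependent viscous coefficient*, Commun. Math. Sci. 14 (2016), 2215–2228.

[24] X. Wu and Q. Yuan, *Orbital stability and an explicit asymptotic shift formula for isentropic Navier–Stokes shocks of arbitrary strength under large perturbations*, arXiv:2612.40865.
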